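\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Zp}{\mathbb Z_{\ge0}}
\newcommand{\one}{\mathbf 1}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sR}{\mathsf R}
\newcommand{\eps}{\epsilon}
\newcommand{\be}{{\boldsymbol\epsilon}}
\newcommand{\bm}{\mathbf m}
\newcommand{\slt}{\mathfrak{sl}_2}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ad}{ad}

\title[Irreducible $Y_{0,M,N}$--modules]{Zhu's algebras and irreducible
highest weight modules for the vertex algebras $Y_{0,M,N}$}
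\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The parafermion vertex algebra $N^k(\slt)$ is, up to a Heisenberg factor,
the member $Y_{0,1,2}$ of a family $Y_{0,M,N}$ which also contains the
generalized parafermion algebras of all ranks. We determine the
$C_2$--algebra and Zhu's algebra of the free-field algebra $Y_{0,M,N}$ for
all $M,N$ and all nonzero values of its parameters. They are the algebras
generated by deformed and by shifted power sums in $M+N$ variables. Every
irreducible highest weight module is a subquotient of a Fock module, and
the isomorphism classes are in bijection with an explicit set of rational
functions. For generic parameters, Zhu's algebra is free of rank
$\binom{M+N}{M}$ over a polynomial subalgebra. We also obtain a presentation
of Zhu's algebra of the simple parafermion algebra $N_k(\slt)$ at every
admissible level $k\neq0,-4/3$.
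\end{abstract}

\maketitle

\section{Introduction}

Let $N^k(\slt)$ be the universal parafermion vertex algebra, with simple
quotient $N_k(\slt)$. For $k\ne0$, Adamovi\'c and Wang \cite{AW} proved that
a free-field realization embeds Zhu's algebra of $N^k(\slt)$ in a polynomial
ring, and that this algebra is free of rank three over a polynomial
subalgebra. They deduced that the realization produces all irreducible
highest weight modules, and they decided which of them are
$N_k(\slt)$--modules at the critical and the non-integral admissible levels.
Their proof uses three explicit null fields of weights $8,9,10$.

The higher rank analogues of $N^k(\slt)$ considered here are the algebras
$Y_{0,M,N}$ of Gaiotto and Rap\v c\'ak \cite{GR}. At generic level they give
the generalized parafermion algebras
$\operatorname{Com}(V^k(\mathfrak{gl}_M),V^k(\mathfrak{sl}_{M+1}))$ and, more
generally, the affine cosets of the hook-type $W$--algebras \cite{CL}. We
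extend the classification to this whole family.

Let $h_1,h_2,h_3$ be nonzero complex numbers with $h_1+h_2+h_3=0$. Let
$\be=(\eps_1,\dots,\eps_n)$ consist of $M$ entries $h_2$ and $N$ entries
$h_3$, and put $u_i=\eps_1+\dots+\eps_{i-1}$. We use the free-field form
$\cY=\cY_\be$ of $Y_{0,M,N}$ (cf.\ \cite{PR,RSYZ}). It is a subalgebra of a
Heisenberg vertex algebra of rank $n=M+N$, generated by fields of weights at
most three; see Section~\ref{sec:setup}. For $x\in\C^n$, the highest weight
vector of the Fock module with momentum $x$ generates a $\cY$--module, whose
irreducible quotient we call $L[x]$. Set
\[
 S_m=\sum_{i=1}^n\eps_ix_i^m,\qquad
 \pi_m=\sum_{i=1}^n\int_{x_i+u_i}^{x_i+u_{i+1}}t^m\,dt,\qquad
 \psi_x(z)=\prod_{i=1}^n\frac{z-x_i-u_{i+1}}{z-x_i-u_i}.
\]

\begin{theorem}[cf.\ Theorems~\ref{thm:zhu} and \ref{thm:class}]
\label{thm:main}
For all $M,N$ and all $h_1,h_2,h_3$ as above, the following hold.
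\begin{enumerate}[label=\textup{(\roman*)}]
\item The $C_2$--algebra and Zhu's algebra of $\cY$ are the subalgebras
\[
 R(\cY)\cong\C[S_1,S_2,\dots],\qquad A(\cY)\cong\C[\pi_1,\pi_2,\dots]
\]
of $\C[x_1,\dots,x_n]$.
\item Every irreducible highest weight $\cY$--module is isomorphic to some
$L[x]$.
\item $L[x]\cong L[x']$ if and only if $\psi_x=\psi_{x'}$.
\end{enumerate}
\end{theorem}

No genericity is assumed. The theorem holds even at the parameters where
$\cY$ has no finite set of strong generators, which we determine in
Theorem~\ref{thm:rank}. That theorem also replaces the rank three of
\cite{AW} by $\binom{M+N}{M}$.

For $(h_1,h_2,h_3)=(-1,k+2,-k-1)$ and $(M,N)=(1,2)$, the algebra $\cY$ is
$N^k(\slt)$ tensored with a Heisenberg algebra, provided that
$k\notin\{0,-1,-2,-3/2,-4/3\}$. In this case (ii) is the classification of
\cite{AW}, and (iii) decides when two modules in it are isomorphic.

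\subsection*{Construction of null fields}
The main step is to produce enough relations in $R(\cY)$ without operator
product calculations. We construct a linear map $\Phi$ from the ring of
symmetric functions to $\cY$ which intertwines the Jack operator with a cubic
Hamiltonian on $\cY$. We then show that $\Phi(f)=0$ whenever $f$ is a
relation among the deformed power sums. Thus every such relation is the
symbol of a null field.

\subsection*{Simple quotients}
If $h_2/h_3$ is irrational, then $\cY$ is simple (Theorem~\ref{thm:simple}).
At rational ratios, one obtains quotients of $\cY$ by comparing two
realizations. Let $I_\be\subset\C[t_1,t_2,\dots]$ be the ideal of relations
among $\pi_1,\pi_2,\dots$, and let $\cH$ be the rank-one Heisenberg vertex
algebra.

\begin{theorem}[cf.\ Section~\ref{sec:admissible}]\label{thm:adm}
Let $k=-2+r/s$ with coprime integers $r\ge2$, $s\ge1$, and assume that
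$k\ne0,-4/3$. Put $(h_1,h_2,h_3)=(-1,k+2,-k-1)$ and $\be=(h_3,h_3,h_2)$. Let
$\be'$ consist of $r-2$ entries $h_1$ and $s-1$ entries $h_2$. Then
\[
 A\bigl(\cH\otimes N_k(\slt)\bigr)\cong\C[t_1,t_2,\dots]/(I_\be+I_{\be'}).
\]
The module $L[x]$ descends to $\cH\otimes N_k(\slt)$ if and only if $\psi_x$
is also one of the rational functions attached to $\be'$.
\end{theorem}

\subsection*{Relation with earlier work}
Proch\'azka and Rap\v c\'ak \cite{PR} proposed, on physical grounds and from
small examples, that the highest weights of the $Y$--algebras are
parametrized by free-field momenta. Theorem~\ref{thm:main} proves this when
one of the three indices is zero. The case $MN=0$ is that of the principal
$W$--algebras. The other cases for which we know an earlier proof are
$(1,1)$ \cite{Wang} and $(1,2)$ \cite{AW}.

The Hamiltonian is that of \cite{MO,SV}, and the algebras of deformed power
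sums were studied by Sergeev and Veselov \cite{SeV}. The definition of $\Phi$
was suggested by the plane partition bases of \cite{FJMM,BFM}. Its inductive
construction is an algebraic version of the branching integral for Jack
polynomials \cite{OO}. Interpolation in the number of bosons is an idea which
we take from \cite{Pr}.

We do not treat $Y_{L,M,N}$ with three positive indices. At rational ratios,
we determine the modules of the simple quotient only in the case of
Theorem~\ref{thm:adm}; in general we give a necessary condition. The four
levels $k=-1,-2,-3/2,-4/3$, which are included in \cite{AW}, are not
specializations of our theorem.

\section{Setup}\label{sec:setup}

\begin{itemize}[leftmargin=2em]
\item $D$ is the translation operator, $R(V)=V/C_2(V)$, and $A(V)=V/O(V)$ is
Zhu's algebra \cite{Zhu}. An irreducible highest weight module means an
irreducible $\Zp$--graded module.

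\item A \emph{type} is a sequence $\be=(\eps_1,\dots,\eps_n)$ in which each
entry is one of $h_1,h_2,h_3$ and at most two of these three labels occur.
All definitions are symmetric in the labels. Unless stated otherwise, the
labels are $h_2,h_3$. We put
\[
 \kappa=-h_1h_2h_3,\qquad \beta_i=\kappa/\eps_i,\qquad
 \varrho_i=u_i+\eps_i/2,\qquad u=\eps_1+\dots+\eps_n .
\]

\item $\cF=\C[b_i(-m)\mid 1\le i\le n,\ m\ge1]$ is the Heisenberg vertex
algebra with $[b_i(m),b_j(l)]=\delta_{ij}\delta_{m+l,0}\,m/\beta_i$. We write
$b_i=b_i(-1)$ and $J=\sum_ib_i$. Juxtaposition of vectors is the product in
the polynomial ring. The weight operator is $\wt$, and $\cF_1$ is the space
of weight one.

\item The Hamiltonian on $\cF$ is
\begin{align*}
 H={}&\sum_i\frac{\beta_i^2}{2}\sum_{l,m\ge1}
 \bigl(b_i(-l-m)b_i(l)b_i(m)+b_i(-l)b_i(-m)b_i(l+m)\bigr)\\
 &+\sum_i\sum_{m\ge1}\Bigl(\beta_iu_i-\frac\kappa2(m-1)\Bigr)b_i(-m)b_i(m)
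 -\kappa\sum_{i<j}\sum_{m\ge1}m\,b_j(-m)b_i(m).
\end{align*}
It satisfies $[H,J(-1)]=D$. We define $\cY$ to be the smallest $H$--stable
vertex subalgebra of $\cF$ containing $J$.

\item If $\be$ is the concatenation of $\be'$ and $\be''$, and $u'$ is the
sum of $\be'$, then
\begin{equation}\label{eq:concat}
 H=H'+H''+u'\wt''-\kappa\sum_{m\ge1}m\,J''(-m)J'(m).
\end{equation}
In particular, $\cY_\be\subset\cY_{\be'}\otimes\cY_{\be''}$.

\item On the highest weight vector of momentum $x$, the mode $b_i(0)$ acts
by $x_i/\beta_i$. The zero mode of $y\in\cF$ then acts by $\chi(y)$, where
$\chi:\cF\to\C[x]$ is the ring homomorphism
$b_i(-m)\mapsto(-1)^{m-1}x_i/\beta_i$. It induces an algebra homomorphism
$A(\cY)\to\C[x]$.

\item The \emph{defect} of a monomial in $\cF$ is its weight minus its
degree. The \emph{symbol} $\sigma(y)\in\C[x]$ is the defect-zero part of $y$,
with $b_i=x_i/\beta_i$. It induces an algebra homomorphism $R(\cY)\to\C[x]$.
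If $y$ has weight $d$, then $\sigma(y)$ is the degree $d$ part of $\chi(y)$.
\end{itemize}

Write $H=H^-+H^0+H^+$, where the three terms change the defect by $-1,0,1$.
The operators $H^-$ and $H^0$ are derivations of the polynomial ring. The
derivation $D$ raises the defect by one, and $[H^-,D]b_i=\beta_ib_i^2$. Hence
\begin{equation}\label{eq:sigma}
 \sigma D=0,\qquad
 \sigma[H,D]=\Bigl(\sum_ix_i^2\,\partial/\partial x_i\Bigr)\sigma .
\end{equation}
Consider the conformal vector $T$ of $\cF$ and the vector $W$ given by
\begin{align*}
 T&=\sum_i\Bigl(\frac{\beta_i}2b_i^2-\varrho_iDb_i\Bigr),\\
 W&=\sum_i\Bigl(\frac{\beta_i^2}6b_i^3-\frac{\beta_i\varrho_i}2b_iDb_i\Bigr)
 -\frac\kappa4\sum_{i<j}(b_iDb_j-b_jDb_i).
\end{align*}

\begin{lemma}\label{lem:gen}
The algebra $\cY$ contains $T$ and a vector
$\widetilde W\equiv W\pmod{D^2\cF_1}$. We have
\begin{equation}\label{eq:HW}
 H=W_{(2)}-\frac\kappa2\sum_{m\ge1}mJ(-m)J(m),\qquad
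 W_{(2)}=\widetilde W_{(2)}.
\end{equation}
Consequently, $J$ and $\widetilde W$ generate $\cY$, and every ideal of $\cY$
is $H$--stable.
\end{lemma}

\begin{proof}
Expanding the modes gives $HDJ=2T$ and the first identity in \eqref{eq:HW}.
Thus $W_{(2)}$ and $W_{(1)}=\frac12[W_{(2)},D]$ preserve $\cY$. By
skew-symmetry,
\[
 3W=T_{(1)}W\equiv W_{(1)}T-DW_{(2)}T\pmod{D^2\cF_1}.
\]
Let $3\widetilde W$ be the right-hand side. Finally, $y_{(2)}=0$ on $\cF$ for
$y\in D^2\cF_1$.
\end{proof}

If $u\ne0$, then $J$ has nonzero level $u/\kappa$, and
$\cY=\cH\otimes\cY^\circ$, where $\cY^\circ$ is the commutant of $J$. We write
$y\mapsto y^\circ$ for the projection which sets all $J(-m)$ equal to zero.

\section{Strong generators of $\cY$}

An \emph{expression} is a formula built from $\one$ and $J$ by applying $H$
and the products $y_{(j)}y'$. Its value is defined for every type, and these
values span $\cY$. Put
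\[
 w_1=\kappa J,\qquad w_{m+1}=\tfrac1mHDw_m .
\]
By \eqref{eq:sigma}, $\sigma(w_m)=S_m$. Let $w^\bm$ run through the monomials
$(w_{m_1})_{(-j_1)}\cdots(w_{m_l})_{(-j_l)}\one$ with $j_1,\dots,j_l\ge1$,
ordered in a fixed way. Let
$\sR=\C[h_1^{\pm1},h_2^{\pm1},h_3^{\pm1}]/(h_1+h_2+h_3)$.

\begin{theorem}\label{thm:universal}
For every expression $y$ there are $c_\bm\in\sR[u]$ such that
$y=\sum c_\bm w^\bm$ for all types and all parameters. There are also
polynomials $g_m$ over $\sR[u]$, independent of the type, such that
$\chi(w_m)=\pi_m+g_m(\pi_1,\dots,\pi_{m-1})$. In particular, the fields $w_m$
strongly generate $\cY$.
\end{theorem}

\begin{proof}
Let $d$ bound the weights under consideration.

\emph{Step 1: all entries are $h_3$, the parameters are generic, and
$n\ge d$.} Put $\beta=\kappa/h_3$ and
\[
 T_i=\frac\beta4(b_i-b_{i+1})^2+\frac{h_3}2D(b_i-b_{i+1}).
\]
This is a Virasoro vector of central charge $1+6h_3^2/(h_1h_2)$. For $n=2$,
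substitution gives
\begin{equation}\label{eq:W2}
 W\equiv\frac{\beta^2}{24}J^3+\frac\beta2JT_1-\frac\kappa4JDJ
 -\frac{h_3}2DT_1\pmod{D^2\cF_1}.
\end{equation}
Let $\cF^{[i]}$ be generated by $T_i$, $b_i+b_{i+1}$ and the $b_j$ with
$j\ne i,i+1$. By \eqref{eq:concat}, \eqref{eq:HW} and \eqref{eq:W2}, it is
$H$--stable. Thus $\cY\subset\bigcap_i\cF^{[i]}$. By the Feigin--Frenkel
theorem \cite[Section~15.4]{FBZ}, for generic parameters this intersection is
the principal $W$--algebra of $\mathfrak{gl}_n$, which is freely generated by
fields of weights $1,\dots,n$.

The lowest-defect part of $w^\bm$ is a nonzero multiple of
$D^{j_1-1}S_{m_1}\cdots D^{j_l-1}S_{m_l}$. Since $S_1,\dots,S_d$ have nonzero
Jacobian in $x_1,\dots,x_d$, these products are linearly independent in
weights at most $d$, even after we set all modes of the $b_i$ with $i>d$ equal
to zero. By counting dimensions, the $w^\bm$ form a basis of the intersection
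in these weights. Thus $y=\sum c_\bm w^\bm$ with unique $c_\bm$.

Next, $\chi(T_i)=((x_i-x_{i+1}-h_3)^2-h_3^2)/(4\beta)$. Hence $\chi(\cY)$
consists of symmetric polynomials in the variables $x_i+\varrho_i$. Since
$\chi(w_m)-\pi_m$ has degree less than $m$, it is a polynomial $g_m$ in
$\pi_1,\dots,\pi_{m-1}$.

\emph{Step 2: all entries are $h_3$.} Consider finite sums of vectors
\[
 \sum_{i_1<\dots<i_l}P(i_1,\dots,i_l,n)\,\mu_1(b_{i_1})\cdots\mu_l(b_{i_l}),
\]
where $P$ is a polynomial over $\sR$ and each $\mu_j$ is a nonconstant
monomial in the modes of one boson. This class contains $J$. It is closed
under $H$ and under all products, because the sum of a polynomial over an
interval of integers is polynomial in the endpoints. Therefore, in the value
of any expression, the coefficient of a fixed monomial in the first $l$
bosons is a polynomial in $n$, for all $n\ge l$.

The lowest-defect parts in Step~1 have constant coefficients, up to units of
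$\sR$. Comparing coefficients of monomials in the first $d$ bosons, in order
of increasing defect, therefore gives $c_\bm\in\sR[n]=\sR[u]$. The same
argument, in order of decreasing degree, applies to $g_m$. The resulting
identities are coefficientwise polynomial in $n$ and regular in the
parameters. Hence they hold for all $n$ and all parameters.

\emph{Step 3: the labels are $h_2,h_3$.} It suffices to prove the identities
when $h_2=Kh_3$ for an integer $K\ge2$, since these parameters are Zariski
dense.

First take the type with $K$ entries $h_3$. By Step~2, its algebra
$\cY^\circ$ has no vectors of weight one, and its weight two space is spanned
by its conformal vector $T^\circ$. Since $\beta=K(K+1)h_3^2$, the central
charge of $T^\circ$ is $K-1-(K^3-K)h_3^2/\beta=0$. By \cite{Li}, $\cY^\circ$
has an invariant bilinear form with $(\one,\one)=1$. Its radical is an ideal
containing $T^\circ$, so it contains all vectors of positive weight. Hence
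the substitution $b_i(-m)\mapsto J(-m)/K$ restricts to a vertex algebra
homomorphism from $\cY$ to the algebra of one boson with label $h_2$. This
substitution sends $W$ to $W$. By \eqref{eq:HW}, the homomorphism commutes
with $H$.

Now let $\tilde\be$ be obtained from $\be$ by replacing each entry $h_2$ by
$K$ entries $h_3$. Apply the above homomorphism to each such block. By
\eqref{eq:concat}, we get a homomorphism $\cY_{\tilde\be}\to\cY_\be$ which
preserves $J$ and commutes with $H$, and so preserves the values of all
expressions. On $\chi$, it amounts to making the momenta in each block equal.
This carries the polynomials $\pi_m$ of $\tilde\be$ to those of $\be$. The two
types have the same sum, so the identities of Step~2 pass to $\be$.

\emph{Step 4: the other labels.} Step~3 applies equally to $h_1,h_3$. The
coefficients obtained in Step~2 from the label $h_2$ agree with those obtained
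from $h_3$. Indeed, both are valid for all long types with entries $h_2$, and
for these types they are unique. Thus Step~3 also applies to $h_1,h_2$ with
the same coefficients.
\end{proof}

\section{Null fields}

Let $\Lambda=\C[p_1,p_2,\dots]$ be the space of one boson with label $h_1$.
Put $\partial_m=\partial/\partial p_m$. The annihilation operators and the
Hamiltonian are $a_m=-m\partial_m/(h_2h_3)$ and
\[
 H_\Lambda=\frac12\sum_{i,j\ge1}\bigl(ij\,p_{i+j}\partial_i\partial_j
 -h_2h_3(i+j)p_ip_j\partial_{i+j}\bigr)
 -\frac{h_1}2\sum_{m\ge1}m(m-1)p_m\partial_m .
\]
The operators $\ell_m=\frac1m[a_m,H_\Lambda]$, $m\ge1$, are Virasoro modes:
\begin{equation}\label{eq:witt}
 [\ell_m,\ell_l]=(m-l)\ell_{m+l},\qquad [\ell_m,a_l]=-l\,a_{m+l}.
\end{equation}

We use the following facts about Jack polynomials \cite{St}. Assume that
$h_2/h_3\notin\Q$, and give the box $(i,j)$ the content
$c=(i-1)h_2+(j-1)h_3$.
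\begin{enumerate}[label=(J\arabic*),leftmargin=3em]
\item $\Lambda$ has a basis $P_\lambda$, indexed by partitions, on which
$H_\Lambda$ acts by $\sum_{\square\in\lambda}c(\square)$. In this basis, $p_1$
adds one box and $a_1$ removes one box.
\item Write $a_1P_\mu=\sum_\lambda a_{\lambda\mu}P_\lambda$. If $\nu$ is
obtained from $\lambda$ by adding two boxes, then
\[
 \sum_{\lambda\subset\mu\subset\nu}a_{\lambda\mu}a_{\mu\nu}
 \prod_{i=1}^3\bigl(c(\nu/\mu)-c(\mu/\lambda)-h_i\bigr)=0,
\]
where $\mu$ runs through the intermediate partitions.
\end{enumerate}
Identity (J2) follows from the Pieri formula. It is the cubic relation of the
affine Yangian of $\mathfrak{gl}_1$ in its Fock representation \cite{SV,Ts}.

On $\cF$, define
\[
 \sA=D-h_1J(-1),\qquad \sB=[H,\sA],\qquad
 \sA_1=\sA,\qquad \sA_{m+1}=\tfrac1m[\sB,\sA_m].
\]

\begin{proposition}\label{prop:lift}
For all parameters, there is a linear map $\Phi:\Lambda\to\cY$ such that
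\[
 \Phi(p_{m_1}\cdots p_{m_l})=\sA_{m_1}\cdots\sA_{m_l}\one,\qquad
 \Phi\,p_1=\sA\Phi,\qquad \Phi H_\Lambda=H\Phi .
\]
\end{proposition}

\begin{proof}
Since $[H_\Lambda,p_1]=D$ and $[D,p_m]=mp_{m+1}$, the first formula follows
from the other two and $\Phi(1)=\one$. It is regular in the parameters, so we
may assume that $h_2/h_3\notin\Q$.

Let $G_v$ multiply $P_\lambda$ by $\prod_{\square\in\lambda}(c(\square)-v)$.
For generic $v$, we have $G_vp_1G_v^{-1}=D-vp_1$. By (J1) and
\eqref{eq:witt}, $a_m$ only removes boxes. Thus $a_m^v=G_v^{-1}a_mG_v$ is
polynomial in $v$ and is defined for all $v$. We construct $\Phi$ by induction
on $n$, with the additional property
\[
 \Phi\,a_m^u=J(m)\Phi\qquad(m\ge1).
\]
For $n=0$, take the constant term. The additional property holds because
$u=0$ is the content of the first box.

For the induction step, write $\cF=\cF'\otimes\cF''$, where $\cF''$ is the
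last boson. Put $\eps=\eps_n$, $\beta=\beta_n$, $b=b_n$, $q_m=b(-m)$ and
$u=u'+\eps$. Define $t:\Lambda\to\Lambda\otimes\cF''$ by
\[
 t(f)=\exp\Bigl(-\beta\sum_m\frac{q_ma_m^{u'}}m\Bigr)
 \exp\Bigl(\beta\sum_m\frac{q_ma_m^{u}}m\Bigr)(f\otimes1),
\]
and set $\Phi=(\Phi'\otimes1)t$. By \eqref{eq:concat} and the induction
hypothesis, the three required properties reduce to identities for $t$ which
are polynomial in $u'$. We may therefore treat $u'$ as generic. Then
$t=G_{u'}^{-1}\tau G_u$, where
\[
 \tau=E^{-1}KE,\qquad K=G_{u'}G_u^{-1},\qquad
 E=\exp\Bigl(\beta\sum_m\frac{q_ma_m}m\Bigr),
\]
and the identities become
\begin{align}
 \tau a_m&=(a_m+b(m))\tau,\label{eq:t1}\\
 \tau(D-up_1)&=(D-u'p_1+D''-h_1q_1)\tau,\label{eq:t2}\\
 \tau H_\Lambda&=\Bigl(H_\Lambda+H''+u'\wt''-\kappa\sum_mm\,q_ma_m\Bigr)\tau .
 \label{eq:t3}
\end{align}

The operator $E$ is the substitution $p_m\mapsto p_m+(h_1/\eps)q_m$. It
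satisfies $Eb(m)E^{-1}=b(m)-a_m$, and $b(m)E=Ea_m$ on $\Lambda\otimes1$. This
gives \eqref{eq:t1}. Since $E$ commutes with $D+D''$, identity \eqref{eq:t2}
reduces to $K(D-up_1)=(D-u'p_1)K$, which follows from the definition of $K$.

For \eqref{eq:t3}, put $\hat a_mX=[a_m,X]$ for $X\in\operatorname{End}\Lambda$.
On $\Lambda\otimes1$ we have $(b(m)-a_m)XE=-(\hat a_mX)E$. Moreover,
\[
 EH_\Lambda E^{-1}=H_\Lambda+\beta\sum_mq_m\ell_m
 +\frac{\beta^2}2\sum_{i,j}q_iq_ja_{i+j}.
\]
Multiply \eqref{eq:t3} on the left by $E$ and use these formulas. The term
without $q$ is $[H_\Lambda,K]=0$. The terms quadratic in $q$ cancel against
those of $H''$. What remains is $\beta\sum_mq_m(\mathcal L_mK)E$, where
\[
 \mathcal L_mX=[\ell_m,X]+\frac\beta2\sum_{i+j=m}\hat a_i\hat a_jX
 -\Bigl(u'-\frac\eps2(m-1)\Bigr)\hat a_mX-\eps m\,a_mX .
\]
By \eqref{eq:witt}, each of the sequences $\xi_m=a_m$, $\xi_m=ma_m$ and
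$\xi_m=\sum_{i+j=m}a_ia_j$ satisfies
$[\ell_m,\xi_l]-[\ell_l,\xi_m]=(m-l)\xi_{m+l}$, and likewise with $\hat a$ in
place of $a$. Hence $[\mathcal L_m,\mathcal L_l]=(m-l)\mathcal L_{m+l}$, and it
suffices to prove that $\mathcal L_1K=\mathcal L_2K=0$.

The first equation reads $(\ell_1-ua_1)K=K(\ell_1-u'a_1)$. It holds because
$\ell_1$ is $a_1$ weighted by the content of the removed box. For the second,
use $a_2=[a_1,\ell_1]$ and $\ell_2=\frac12[a_2,H_\Lambda]$. Given
$\lambda\subset\mu\subset\nu$ as in (J2), put
\[
 c_1=c(\mu/\lambda),\quad c_2=c(\nu/\mu),\quad \delta=c_2-c_1,\quad
 k_j=\frac{c_j-u'}{c_j-u}.
\]
The contribution of $\mu$ to the $(\lambda,\nu)$ entry of $\mathcal L_2K$ is
$K_{\lambda\lambda}a_{\lambda\mu}a_{\mu\nu}$ times
\begin{multline*}
 \frac\delta2(k_1k_2-1)(c_1+c_2-2u'+\eps)+\frac\beta2(k_1k_2-2k_1+1)
 -2\eps\delta k_1k_2\\
 =\frac{\eps(\delta-\eps)(\delta^2+\eps\delta-\beta)}{2(c_1-u)(c_2-u)}
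 =\frac{\eps\prod_{i=1}^3(\delta-h_i)}{2(c_1-u)(c_2-u)} .
\end{multline*}
The denominator does not depend on $\mu$. The sum over $\mu$ is zero by (J2).
\end{proof}

Let $\rho:\Lambda\to\C[x]$ be the homomorphism $p_m\mapsto S_m/(h_2h_3)$. We
have $\sigma\sA=\rho(p_1)\sigma$. Since $\sB=[H,D]-h_1D$, formula
\eqref{eq:sigma} gives $\sigma\sA_m=\rho(p_m)\sigma$. Therefore
\begin{equation}\label{eq:rho}
 \sigma\Phi=\rho .
\end{equation}

\begin{lemma}[cf.\ \cite{SeV}]\label{lem:cms}
The ideal $\ker\rho$ is stable under $H_\Lambda$.
\end{lemma}

\begin{proof}
We claim that $\rho H_\Lambda=\mathcal D\rho$, where
\[
 \mathcal D=\frac{h_2h_3}2\sum_i\frac{x_i^2}{\eps_i}
 \frac{\partial^2}{\partial x_i^2}
 -\sum_{i\ne j}\frac{\eps_jx_ix_j}{x_i-x_j}\frac{\partial}{\partial x_i}.
\]
Both sides are second-order operators along $\rho$ which kill $1$, and their
second-order parts agree. Their values on $p_m$ agree because
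$(\eps_i-h_2)(\eps_i-h_3)=0$ for every $i$.
\end{proof}

\begin{lemma}\label{lem:vanish}
Let $U\subset\ker\sigma$ be a subspace of $\cF$ stable under $H$ and $\sA$.
Then $U=0$.
\end{lemma}

\begin{proof}
Put $\phi_i(z)=\beta_i\sum_{m\ge1}b_i(-m)z^{m-1}$. For $F\in\C[z,\phi]$, let
$X_F$ be the derivation of $\cF$ which sends $\phi_i(z)$ to
$\frac{d}{dz}F(z,\phi_i(z))$ for all $i$. Then
\[
 D=X_\phi,\qquad H^-=\tfrac12X_{z^2\phi^2},\qquad
 [X_F,X_G]=X_{\{F,G\}},
\]
where $\{F,G\}=F_zG_\phi-F_\phi G_z$.

The operators $\sB$ and $\sB'=[[H,\sB],\sA]$ preserve $U$. The operator $\sB$
does not lower the defect, and its defect-preserving part is $X_{z\phi^2}$.
Since $[D,J(-1)]=J(-2)$, we have
\[
 \sB'=[[H,[H,D]],D]-h_1[H,[H,J(-2)]]+h_1^2[H,J(-2)].
\]
Recall that $H^-$ and $H^0$ are derivations, and note that $H^-$ kills the
$b_i$. It follows that $\sB'$ does not lower the defect either. Its
defect-preserving part is $2X_{z\phi^3}+g$, where $g$ is multiplication by a
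polynomial in the $b_i$. This $g$ commutes with $X_F$ whenever $z^2$ divides
$F$.

Suppose that $U\ne0$. Let $e\ge1$ be the least defect occurring in $U$, and
let $U_e$ be the space of defect-$e$ parts of its elements. Then $H^-U_e=0$,
and $U_e$ is stable under $X_{z\phi^2}$ and $2X_{z\phi^3}+g$. Thus
\[
 \mathfrak a=\{F\in z^2\C[z,\phi]\mid X_FU_e=0\}
\]
is a Lie algebra which contains $z^2\phi^2$ and is stable under brackets with
$z\phi^2$ and $z\phi^3$. The formulas
\[
 \{z\phi^j,z^2\phi^l\}=(l-2j)z^2\phi^{j+l-1},\qquad
 \{z^2\phi^2,z^m\phi^l\}=2(l-m)z^{m+1}\phi^{l+1}
\]
show that $z^m\phi^l\in\mathfrak a$ whenever $l>m\ge2$.

Take $0\ne y\in U_e$, and let $m$ be the largest integer such that $y$ depends
on some $b_i(-m)$. Then $m\ge2$, and for all $l>m$,
\[
 0=X_{z^m\phi^l}\,y=m\sum_i\frac{(\beta_ib_i)^l}{\beta_i}\,
 \frac{\partial y}{\partial b_i(-m)} .
\]
By the Vandermonde determinant, all these partial derivatives vanish. This
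contradicts the choice of $m$.
\end{proof}

\begin{corollary}\label{cor:null}
If $f\in\ker\rho$, then $\Phi(f)=0$.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:lift}, Lemma~\ref{lem:cms} and \eqref{eq:rho}, the
space $\Phi(\ker\rho)$ satisfies the hypotheses of Lemma~\ref{lem:vanish}.
\end{proof}

\section{Presentation of Zhu's algebra $A(\cY)$}

\begin{theorem}\label{thm:zhu}
The maps $\sigma$ and $\chi$ induce isomorphisms
\[
 R(\cY)\cong\C[S_1,S_2,\dots],\qquad A(\cY)\cong\C[\pi_1,\pi_2,\dots].
\]
Moreover, $\operatorname{gr}A(\cY)\cong R(\cY)$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:universal}, the classes of the $w_m$ generate both
algebras, and the images are as stated. It remains to prove injectivity.

For $f\in\Lambda$, apply Theorem~\ref{thm:universal} to write
$\Phi(f)=\sum c_\bm w^\bm$. A monomial $w^\bm$ in which some $j_i\ge2$ lies in
$C_2(\cY)$ and has zero symbol. The coefficients of the other monomials can be
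read off from \eqref{eq:rho} for long types, where the relevant $S_m$ are
algebraically independent. Therefore, for every type,
\[
 [\Phi(f)]=f\Bigl(\frac{[w_1]}{h_2h_3},\frac{[w_2]}{h_2h_3},\dots\Bigr)
 \quad\text{in }R(\cY).
\]
Every element of $R(\cY)$ has this form. If its symbol is zero, then
$f\in\ker\rho$, and the element is zero by Corollary~\ref{cor:null}.

Represent a nonzero class in $A(\cY)$ by a vector $y$ whose top component
$y_d$ has the least possible weight. A homogeneous vector in $C_2(\cY)$ is
congruent modulo $O(\cY)$ to vectors of lower weight. Hence
$y_d\notin C_2(\cY)$. The degree $d$ part of $\chi(y)$ is then
$\sigma(y_d)\ne0$. This proves the injectivity of $\chi$ and the last
assertion.
\end{proof}

Call $\be$ \emph{resonant} if some nonempty subsequence of it has sum zero.

\begin{theorem}\label{thm:rank}
The algebra $\cY$ is strongly finitely generated if and only if $\be$ is not
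resonant. In that case, $A(\cY)$ is a finite module over the polynomial
algebra $\C[[w_1],\dots,[w_n]]$ generated by the classes of $w_1,\dots,w_n$.
Its rank is $\binom{M+N}M$ if $h_2\ne h_3$. It is free for all but countably
many values of $h_2/h_3$.
\end{theorem}

\begin{proof}
Strong finite generation is equivalent to finite generation of $R(\cY)$.
Suppose that $\sum_{i\in I}\eps_i=0$, and fix $j\in I$. Substitute
$x_j=t+\delta$, $x_i=t$ for the other $i\in I$, and $x_i=0$ for $i\notin I$,
where $\delta^2=0$. Then $S_m\mapsto m\eps_jt^{m-1}\delta$. The image
$\C+\delta\,\C[t]$ of $R(\cY)$ is not finitely generated.

If $\be$ is not resonant, group the equal coordinates of a point and use the
Vandermonde determinant. This shows that $0$ is the only common zero of
$S_1,\dots,S_n$. Hence $\C[x]$ is free of rank $n!$ over $\C[S_1,\dots,S_n]$,
and $R(\cY)$ is finite over this ring. If $h_2\ne h_3$, the values of all
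$S_m$ determine a generic point up to the $M!\,N!$ permutations preserving
$\be$. So $R(\cY)$ has rank $n!/(M!\,N!)$. By \cite{BCES}, the algebra
$\C[S_1,S_2,\dots]$ is Cohen--Macaulay for generic $h_2/h_3$, and it is then a
free module. These properties pass to $A(\cY)$ because
$\operatorname{gr}A(\cY)\cong R(\cY)$.
\end{proof}

\section{Irreducible highest weight $\cY$--modules}

\begin{theorem}\label{thm:class}
Every irreducible highest weight $\cY$--module is isomorphic to $L[x]$ for
some $x\in\C^n$. We have $L[x]\cong L[x']$ if and only if $\psi_x=\psi_{x'}$.
\end{theorem}

\begin{proof}
The algebra $A(\cY)$ is commutative and has countable dimension, so its
irreducible modules are characters. Since
\[
 \log\psi_x(z)=-uz^{-1}-\sum_{m\ge1}\pi_mz^{-m-1},
\]
it is generated by the coefficients of $\psi_x$ at infinity. By Zhu's
correspondence, it suffices to show that every character $\theta$ is given by
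evaluation at a point of $\C^n$.

By \cite[Theorem~5.21]{AM}, $\theta$ extends to a homomorphism
$\mathcal O\to\C$, where $\mathcal O$ is a valuation ring of $\C(x)$ whose
maximal ideal is the kernel. Let $I=\{i\mid x_i\notin\mathcal O\}$. Write
$\psi_x=\psi_0\psi_\infty$, where $\psi_\infty$ is the product of the factors
with $i\in I$. The expansions of $\psi_x$ and $\psi_0^{-1}$ have coefficients
in $\mathcal O$, so the same holds for $\psi_\infty$. Now
\[
 \psi_\infty\prod_{i\in I}\Bigl(1+\frac{u_i-z}{x_i}\Bigr)
 =\prod_{i\in I}\Bigl(1+\frac{u_{i+1}-z}{x_i}\Bigr),
\]
and $\theta(1/x_i)=0$ for $i\in I$. Hence $\theta(\psi_\infty)=1$. The
coefficient of $z^{-1}$ gives $\sum_{i\in I}\eps_i=0$. We can therefore choose
complex numbers $x_i'$, $i\in I$, for which the corresponding factors
telescope to $1$. Put $x_i'=\theta(x_i)$ for $i\notin I$. Then
$\theta(\psi_x)=\psi_{x'}$, as required.
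\end{proof}

\section{Simple quotients}

\begin{theorem}\label{thm:simple}
If $h_2/h_3\notin\Q$, then $\cY$ is simple.
\end{theorem}

\begin{proof}
Put $\ad X=[X,H]$, and let $J_P=P(\ad)J(1)$ for a polynomial $P\ne0$. We prove
the following statement by induction on $n$. Suppose that all roots of $P$ lie
in $u+\Zp h_2+\Zp h_3$, and that $U\subset\cF$ is an $H$--stable subspace
killed by $J_P$. Then $U\subset\C\one$. The theorem follows by taking $P=1$ and
letting $U$ be the lowest weight space of a nonzero ideal.

The case $n=0$ is clear. Split off the last boson as in
Proposition~\ref{prop:lift}. The space $U$ is killed by $J_{QP}$ for every
polynomial $Q$. By \eqref{eq:concat}, the part of $J_{QP}$ which lowers
$\wt''$ is $(QP)(\ad_{H''}+u')b(1)$. In the Jack basis of $\cF''$, it removes a
box of content $c$ with the additional factor $(QP)(u'+c)$.

Here $c$ is a nonnegative integer combination of the two labels other than
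$\eps$. In the $\Q$--basis $h_2,h_3$, its $\eps$--coordinate is at most zero.
Hence $P(u'+c)\ne0$. Varying $Q$, we see that the lowest $\wt''$--component of
any $y\in U$ is killed by all $\ad_{H''}^jb(1)$. By \eqref{eq:witt}, it is
killed by all $b(m)$ with $m\ge1$, so it lies in $\cF'$.

Write $y=y_0+y_1q_1+\cdots$ with $y_0,y_1\in\cF'$. We have shown that
$y\mapsto y_0$ is injective on $U$. Its image is $H'$--stable, since
\[
 Hy=H'y_0+\bigl((H'+u')y_1-\kappa J'(1)y_0\bigr)q_1+\cdots .
\]
By this formula and induction on the degree of a polynomial $Q$,
\[
 (J_Qy)_0=J'_{\widetilde Q}\,y_0+\beta^{-1}Q(u')y_1,\qquad
 \widetilde Q(z)=Q(z)-\eps\,\frac{Q(z)-Q(u')}{z-u'} .
\]
For $Q=(z-u')P$, we get $J'_{(z-u)P}\,y_0=0$. The roots of $(z-u)P$ lie in
$u'+\Zp h_2+\Zp h_3$, so the induction hypothesis applies. It gives
$y_0\in\C\one$. Subtracting a multiple of $\one$ from $y$ (we may assume that
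$\one\in U$), we obtain $y\in\C\one$.
\end{proof}

\begin{proposition}\label{prop:common}
Let $\be$ and $\be'$ be two types with the same sum, possibly using different
labels. Then $\cY_\be$ and $\cY_{\be'}$ have a common nonzero graded quotient
whose Zhu's algebra is $\C[t_1,t_2,\dots]/(I_\be+I_{\be'})$. Its irreducible
highest weight modules correspond to the rational functions which are
attached to both types. In particular, every irreducible highest weight module
for the simple quotient of $\cY_\be$ corresponds to such a function.
\end{proposition}

\begin{proof}
Let $\cW\subset\cY_\be\times\cY_{\be'}$ be the span of the pairs of values of
expressions. It is a vertex algebra. By Theorem~\ref{thm:universal}, it is
strongly generated by the $w_m$, and its weight zero space is $\C\one$. Thus
the kernels $\mathcal K,\mathcal K'$ of the two projections have a proper sum.
Zhu's algebra of $\cW/(\mathcal K+\mathcal K')$ is the quotient of $A(\cW)$ by
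the images of $\mathcal K$ and $\mathcal K'$. It is therefore generated by the
$[w_m]$, subject to the relations of both $A(\cY_\be)$ and $A(\cY_{\be'})$. The
change of generators from $[w_m]$ to $\pi_m$ is the same for both types. The
assertions now follow from Theorems~\ref{thm:zhu} and \ref{thm:class}.
\end{proof}

\section{Examples}

\subsection{The universal parafermion algebra}\label{sec:para}
Let $k\ne0,-1,-2$, and take $(h_1,h_2,h_3)=(-1,k+2,-k-1)$ and
$\be=(h_3,h_3,h_2)$. Then $u=-k$, and $T_1$ has central charge
$1-6(k+1)^2/(k+2)$. The field
\[
 \nu=-\tfrac{k+2}2(b_1+b_2)-(k+1)b_3
\]
has level $-k/2$ and commutes with $J$ and $T_1$. Setting $J=0$ gives
$b_1+b_2=-b_3=2\nu/k$. Using \eqref{eq:W2}, we find that
$T^\circ=T_1-\nu^2/k-D\nu$ and, modulo $D^2\cF_1$,
\begin{align*}
 -12k^2\widetilde W^\circ+3k^3DT^\circ\equiv{}&4(3k+4)\nu^3+6k(3k+4)\nu D\nu\\
 &-12k(k+2)T_1\nu-3k^2(k+2)DT_1 .
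\end{align*}
Thus $T^\circ$ is the conformal vector of $N^k(\slt)$ in the realization of
\cite[Section~4]{AW}. The left-hand side differs from the primary generator
$W^3$ given there by $D^2y$ for some $y\in\cF_1$ which commutes with $J$. The
operator $T^\circ_{(2)}$ kills $W^3$, maps the weight three space of
$\cY^\circ$ to $\C T^\circ$, and maps $D^2y$ to $6Dy$. Hence $y=0$.

By Lemma~\ref{lem:gen}, $\cY^\circ$ is therefore generated by $T^\circ$ and
$W^3$. For $k\ne-3/2,-4/3$, these fields generate $N^k(\slt)$
\cite[Corollary~1]{AW}, and so
\[
 \cY\cong\cH\otimes N^k(\slt).
\]
The module $L[x_1,x_2,x_3]$ is the tensor product of a Fock module and the
module
\[
 L_k\Bigl[x_3-\frac{x_1+x_2}2,\ \frac{(x_1-x_2+k+1)^2-(k+1)^2}{4(k+2)}\Bigr]
\]
of \cite{AW}.

\subsection{Admissible levels}\label{sec:admissible}
We prove Theorem~\ref{thm:adm}. Its hypotheses exclude the five levels omitted
above. The maximal ideal $\mathcal J_k$ of $N^k(\slt)$ is an irreducible
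$N^k(\slt)$--module. This follows from the irreducibility of the maximal ideal
of $V^k(\slt)$ \cite[Theorem~5.3]{AKMPP}, by taking the Heisenberg vacuum space
of charge zero (cf.\ \cite[Section~9]{AW}). Hence $\cH\otimes\mathcal J_k$ is
the only nonzero proper ideal of $\cY_\be$.

Both $\be$ and $\be'$ have sum $-k$. By Proposition~\ref{prop:common}, it
remains to find a function $\psi_x$ which is not attached to $\be'$. Choose
$x_1,x_2,x_3$ pairwise incongruent modulo $\Q$, and suppose that $\psi_x$ is
attached to $\be'$. Compare the sum of the zeros minus the sum of the poles in
the class $x_1+\Q$. This gives $h_3=ih_1+jh_2$ with integers $0\le i\le r-2$
and $j\ge0$. Then $(i+1)s=(j+1)r$, so $r$ divides $i+1$. This is impossible,
and the theorem follows. \qed

\subsection{Generalized parafermion algebras}
Let $N>M\ge1$, and let $f\in\mathfrak{sl}_N$ be nilpotent of Jordan type
$(N-M,1^M)$. Let $\mathcal C^\Psi$ be the commutant of the affine
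$\mathfrak{gl}_M$ in $\cW^{\Psi-N}(\mathfrak{sl}_N,f)$. For $N=M+1$, this is the
generalized parafermion algebra. Put $(h_1,h_2,h_3)=(-1,\Psi,1-\Psi)$ and
$u=Mh_2+Nh_3$. Creutzig and Linshaw \cite{CL} proved that, for generic $\Psi$,
$\mathcal C^\Psi$ is the simple quotient of the universal algebra
$\cW(c,\lambda)$ of \cite{Lin} at
\[
 c=\frac{\prod_i(u-h_i)}{h_1h_2h_3},\qquad
 \lambda=\frac{h_1h_2h_3}{\prod_i(u-2h_i)} .
\]
For $M=0$ and $N\ge3$, the same formulas describe the principal $W$--algebra.

\begin{corollary}
For generic $\Psi$, we have $\cY\cong\cH\otimes\mathcal C^\Psi$. Thus
Theorem~\ref{thm:main} classifies the irreducible highest weight
$\mathcal C^\Psi$--modules. Moreover, $A(\mathcal C^\Psi)$ is free of rank
$\binom{M+N}M$ over a polynomial algebra with generators of weights
$2,\dots,M+N$.
\end{corollary}

\begin{proof}
Write a defining relation of $\cW(c,\lambda)$ in terms of $T^\circ$ and the
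primary field of weight three in $\cY^\circ$. After denominators are cleared,
it is a linear relation among expressions, with coefficients in $\sR[u]$. It
holds for $M=0$ and all large $N$. By Theorem~\ref{thm:universal}, it holds for
all $M,N$. The denominators arise from $u$, from $\lambda$, and from
normalizing the primary field. They are nonzero for generic $\Psi$, since this
field is nonzero and $\cY^\circ$ is simple by Theorem~\ref{thm:simple}. Hence
$\cY^\circ$ is the simple quotient of $\cW(c,\lambda)$. The last assertion
follows from Theorem~\ref{thm:rank} by setting $[J]=0$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AKMPP} D. Adamovi\'c, V. G. Kac, P. M\"oseneder Frajria, P. Papi and
O. Per\v se, \emph{Conformal embeddings of affine vertex algebras in minimal
$W$-algebras II: decompositions}, Jpn. J. Math. \textbf{12} (2017), 261--315.

\bibitem{AW} D. Adamovi\'c and Q. Wang, \emph{Classification of irreducible
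highest weight modules for the parafermion vertex algebras $N_k(\slt)$ at
arbitrary level}, arXiv:2608.02382.

\bibitem{AM} M. F. Atiyah and I. G. Macdonald, \emph{Introduction to
commutative algebra}, Addison--Wesley, 1969.

\bibitem{BFM} M. Bershtein, B. Feigin and G. Merzon, \emph{Plane partitions
with a ``pit'': generating functions and representation theory}, Selecta Math.
\textbf{24} (2018).

\bibitem{BCES} A. Brookner, D. Corwin, P. Etingof and S. Sam, \emph{On
Cohen--Macaulayness of $S_n$-invariant subspace arrangements}, Int. Math. Res.
Not. (2016).

\bibitem{CL} T. Creutzig and A. R. Linshaw, \emph{Trialities of
$\mathcal W$-algebras}, Camb. J. Math. \textbf{10} (2022).

\bibitem{FJMM} B. Feigin, M. Jimbo, T. Miwa and E. Mukhin, \emph{Quantum
toroidal $\mathfrak{gl}_1$-algebra: plane partitions}, Kyoto J. Math.
\textbf{52} (2012).

\bibitem{FBZ} E. Frenkel and D. Ben-Zvi, \emph{Vertex algebras and algebraic
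curves}, second edition, Amer. Math. Soc., 2004.

\bibitem{GR} D. Gaiotto and M. Rap\v c\'ak, \emph{Vertex algebras at the
corner}, J. High Energy Phys. (2019).

\bibitem{Li} H. Li, \emph{Symmetric invariant bilinear forms on vertex operator
algebras}, J. Pure Appl. Algebra \textbf{96} (1994), 279--297.

\bibitem{Lin} A. R. Linshaw, \emph{Universal two-parameter
$\mathcal W_\infty$-algebra and vertex algebras of type
$\mathcal W(2,3,\ldots,N)$}, Compos. Math. \textbf{157} (2021), 12--82.

\bibitem{MO} D. Maulik and A. Okounkov, \emph{Quantum groups and quantum
cohomology}, Ast\'erisque \textbf{408} (2019).

\bibitem{OO} A. Okounkov and G. Olshanski, \emph{Shifted Jack polynomials,
binomial formula, and applications}, Math. Res. Lett. \textbf{4} (1997).

\bibitem{Pr} T. Proch\'azka, \emph{Exploring $\mathcal W_\infty$ in the
quadratic basis}, J. High Energy Phys. (2015).

\bibitem{PR} T. Proch\'azka and M. Rap\v c\'ak, \emph{$\mathcal W$-algebra
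modules, free fields, and Gukov--Witten defects}, J. High Energy Phys. (2019).

\bibitem{RSYZ} M. Rap\v c\'ak, Y. Soibelman, Y. Yang and G. Zhao,
\emph{Cohomological Hall algebras, vertex algebras and instantons}, Comm. Math.
Phys. \textbf{376} (2020).

\bibitem{SV} O. Schiffmann and E. Vasserot, \emph{Cherednik algebras,
$W$-algebras and the equivariant cohomology of the moduli space of instantons
on $\mathbf A^2$}, Publ. Math. IH\'ES \textbf{118} (2013), 213--342.

\bibitem{SeV} A. N. Sergeev and A. P. Veselov, \emph{Generalised discriminants,
deformed Calogero--Moser--Sutherland operators and super-Jack polynomials},
Adv. Math. \textbf{192} (2005), 341--375.

\bibitem{St} R. P. Stanley, \emph{Some combinatorial properties of Jack
symmetric functions}, Adv. Math. \textbf{77} (1989), 76--115.

\bibitem{Ts} A. Tsymbaliuk, \emph{The affine Yangian of $\mathfrak{gl}_1$
revisited}, Adv. Math. \textbf{304} (2017), 583--645.

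\bibitem{Wang} W. Wang, \emph{Classification of irreducible modules of $W_3$
algebra with $c=-2$}, Comm. Math. Phys. \textbf{195} (1998), 113--128.

\bibitem{Zhu} Y. Zhu, \emph{Modular invariance of characters of vertex operator
algebras}, J. Amer. Math. Soc. \textbf{9} (1996), 237--302.

\end{thebibliography}
\end{document}
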